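# The approximation threshold of Min-Power Edge Multicover is 2 − (3 + o(1)) ln ln k / ln k

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belgi and Nutov approximate Min-Power Edge Multicover with maximum requirement $k$ within $2-1/(4(k+1))$. We improve the ratio to $2-(3-o(1))\ln\ln k/\ln k$. We also prove a matching Unique Games hardness bound, so both the order of the second term and the constant 3 are optimal.

## 1. Introduction

An instance of **Min-Power Edge Multicover** is a simple graph $(V,E)$ with rational costs $c_e\ge0$ and integer requirements $0\le r_v\le\deg(v)$. Given powers $p_v\ge 0$, an edge $vu$ is *active* if $c_{vu}\le\min\{p_v,p_u\}$. The goal is to minimize $\sum_v p_v$ so that every $v$ has at least $r_v$ active edges. Throughout, $k$ is an upper bound on the requirements and

$$\lambda=\lambda(k)=\frac{\ln\ln k}{\ln k}.$$

**Previous results.** The ratio was improved from $O(\log^4 n)$ [HKMN] to $O(\log n)$ [KMNT] and then to $\min\{O(\log k),k+1/2\}$ [CN]. For $k=1$, ratio $1.2785$ is known [NKS]. For $k\ge2$ the best previous ratio is

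$$2-\frac1{4(k+1)},$$

due to Belgi and Nutov [BN]. They also showed that every constant ratio below 2 is Unique Games hard when $k$ is unbounded. This leaves the dependence on $k$ open.

**New results.**

**Theorem 1.** For every $\delta>0$ there are a constant $k_0$ and a randomized polynomial-time algorithm with the following guarantee. Given $k\ge k_0$ and an instance with requirements at most $k$, it returns a feasible assignment of expected power at most $(2-(3-\delta)\lambda(k))\,\mathrm{OPT}$.

The lower bound uses Khot's Unique Games Conjecture [K], stated as (UG) in Section 4. A proof of (UG) is given in the recent preprint [O]. We use it only as a black box and keep it as an explicit hypothesis.

**Theorem 2.** Assume (UG) and $\mathrm{NP}\not\subseteq\mathrm{BPP}$. For every $\delta>0$ and every sufficiently large fixed $k$, no randomized polynomial-time algorithm has expected ratio $2-(3+\delta)\lambda(k)$ on instances with maximum requirement $k$. This holds even for maximum degree at most $2k\lceil\ln k\rceil$.

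Apply Theorem 1 with $k=\Delta$ and Theorem 2 with $k=\lfloor\Delta/(4\ln\Delta)\rfloor$. Under the same assumptions, the threshold for maximum degree $\Delta$ is then $2-(3+o(1))\lambda(\Delta)$. For Vertex Cover the corresponding constant is 2 [Ha, AKS].

Unlike the algorithm of [BN], ours uses semidefinite programming, and Theorem 1 is asymptotic. A smaller improvement valid for every $k$ is noted in Section 3.1.

**Ideas and credit.** The constant 3 arises as $2+1$.

- Unless a better rounding already exists, almost all of the fractional cost is bought with probability at least about $1/2+\lambda/2$. This saves $2\lambda$. Here we adapt the Gaussian rounding of Karger, Motwani and Sudan [KMS] and Halperin [Ha].
- Since costs are symmetric, vertices can be grouped by the scale of their power into about $1/\lambda$ classes. Almost half of one class can be lowered, which saves another $\lambda$. This step is in the spirit of Hochbaum's removal of a color class [Ho] and of the shifting technique [HM].

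The main new tool is Lemma 8, which lowers a set of vertices while controlling all multicover constraints. From [BN] we take the repair lemma, the upper-half rounding, and the clones and helpers of their reduction. Our reduction combines these with the biased long code and random sparsification of [KR, AKS]. New "guard" vertices are needed to reach the constant 3.

**Conventions.** Fix $\delta\in(0,1/10]$. It suffices to prove both theorems with $13\delta$ in place of $\delta$. Put $K=\ln k$, so $\lambda=\ln K/K$. We assume $k$ is large. The symbols $O(\cdot)$ and $o(\cdot)$ refer to $k\to\infty$ and may depend on $\delta$, but never on the instance.

## 2. Preliminaries

### 2.1 Repair

Let $w_v$ be the $r_v$-th smallest cost at $v$, or $0$ if $r_v=0$, and let $W=\sum_v w_v$. Every feasible assignment has $p\ge w$. The *shortage* $D_v$ is the number of active edges that $v$ lacks.

**Lemma 3** [BN]. Powers $p\ge w$ can be made feasible at extra cost at most $\sum_v w_vD_v$.

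*Proof.* Visit each $v$ once. If it still lacks $D$ edges, at least $D$ of its $r_v$ cheapest edges are inactive. Activate $D$ of them by raising their other endpoints, at cost at most $w_v$ each. ∎

Every rounding below ends with this repair. If $W=0$ then $\mathrm{OPT}=0$, so assume $W>0$.

### 2.2 The relaxation

Let $B_v=\{w_v\}\cup\{c_{vu}:c_{vu}\ge w_v\}$. The variable is a positive semidefinite, entrywise nonnegative matrix $X$, indexed by the pairs $(v,b)$ with $b\in B_v$. It satisfies

$$\sum_{b}X_{vb,vb}=1,\qquad \sum_{b'}X_{vb,ub'}=X_{vb,vb}\qquad(u,v\in V).$$

Thus $X$ specifies a law for a power $P_v$ at each vertex, and a consistent joint law for each pair $(P_v,P_u)$. We write $\widetilde\Pr$ and $\widetilde{\mathbb E}$ for these laws. We minimize $\sum_v\widetilde{\mathbb E}P_v$ subject also to

$$\sum_{u\in N(v)}\widetilde\Pr[P_v=b,\ vu\text{ active}]\ \ge\ r_v\,\widetilde\Pr[P_v=b]\qquad(v\in V,\ b\in B_v).$$

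The optimum lies between $W$ and $\mathrm{OPT}$. Fix an optimal solution and **scale the costs so that its value is 1**.

As usual we treat real arithmetic as exact. Only the linear constraints need to hold exactly. Semidefiniteness is used once, in (8), where an additive error $o(\lambda)$ is harmless. A factor $1+o(\lambda)$ in the objective is harmless too.

**Quantiles.** Put $x_v(a)=\widetilde\Pr[P_v\ge a]$. For $s\in(0,1]$ let $Q_v(s)=\max\{a:x_v(a)\ge s\}$. This function is nonincreasing and at least $w_v$, and

$$Q_v(s)\ge a\iff x_v(a)\ge s,\qquad\quad \widetilde\Pr[P_v\le Q_v(s)]>1-s. \tag{1}$$

Let $Q=\sum_vQ_v$ and $I(s)=\int_0^sQ$. Then $I(1)=1$ and $Q\ge W$.

**Requests.** Let $b\ge Q_v(1)$. Summing the covering constraints over the levels up to $b$ shows that we can fix numbers $(y_u)_{u\in N(v)}$ with

$$\sum_u y_u=r_v,\qquad 0\le y_u\le\widetilde\Pr[vu\text{ active}\mid P_v\le b]. \tag{2}$$

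We call $y$ the *request vector of $v$ at level $b$*. Put $a_{vu}=\widetilde\Pr[vu\text{ active}]$. By (1),

$$(1-s)\,y_u\le a_{vu}\le x_u(c_{vu})\qquad\text{whenever } b\ge Q_v(s). \tag{3}$$

If $y_u>0$ then $c_{vu}\le b$. So when $p_v\ge b$, such an edge is active as soon as $p_u\ge c_{vu}$. When analyzing $v$, we write $\pi_u$ for the probability that the rounding gives $p_u\ge c_{vu}$.

### 2.3 Two shortage estimates

**Lemma 4.** Let $y_u\in[0,1]$ sum to $r$, let $0<\epsilon\le1$, and put $\Sigma=\sum_u\min\{1-y_u,\epsilon y_u\}$. Let $S$ count independent events with probabilities $\pi_u$. Suppose that $\pi_u\ge\min\{1,(1+\epsilon)y_u\}$ for all but at most $\Sigma/2$ indices. Then $\mathbb E(r-S)_+\le1/\epsilon$.

*Proof.* By monotonicity, assume $\pi_u=0$ at the exceptional indices and $\pi_u=\min\{1,(1+\epsilon)y_u\}$ elsewhere. Then $\mathbb ES\ge r+\Sigma/2$. An index with $0<\pi_u<1$ contributes $\epsilon y_u$ to $\Sigma$ and at most $2y_u$ to the variance. Hence $\operatorname{Var}S\le2\Sigma/\epsilon$.

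If $\Sigma=0$, then $S\ge r$ surely. Otherwise, $(z-a)_+\le z^2/(4a)$ gives

$$\mathbb E(r-S)_+\le\mathbb E(\mathbb ES-S-\Sigma/2)_+\le\frac{\operatorname{Var}S}{2\Sigma}\le\frac1\epsilon.\qquad∎$$

**Lemma 5.** For an integer $d\ge1$ let $\psi_d(\gamma)=\mathbb E(d-\mathrm{Poi}(\gamma d))_+$. If $S$ counts independent events and $\mathbb ES\ge\gamma d$, then $\mathbb E(d-S)_+\le\psi_d(\gamma)$. Moreover, $\int_1^\infty\psi_d\le1/2$.

*Proof.* A convex $f$ satisfies $f(n)\ge f(0)+n(f(1)-f(0))$ for integers $n\ge0$. So replacing a Bernoulli summand by a Poisson variable of the same mean cannot decrease the expectation of a convex function of the sum. Replacing all summands and using that $\psi_d$ is decreasing gives the first claim, a classical comparison.

Let $f(n)=\frac12(d-n)_+((d-n)_++1)$. Since $f(n)-f(n+1)=(d-n)_+$, the derivative of $\mathbb Ef(\mathrm{Poi}(\gamma d))$ in $\gamma$ is $-d\,\psi_d(\gamma)$. With $N\sim\mathrm{Poi}(d)$, we get

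$$d\int_1^\infty\psi_d=\mathbb Ef(N)\le\tfrac12\mathbb E[(d-N)(d-N+1)]=\frac d2.\qquad∎$$

## 3. The algorithm

The algorithm runs the roundings A, B$_\eta$, C and D described below and returns the cheapest result. It suffices to show that one of them has small expected cost. Say that a rounding *fails* if its expected cost, including repair, exceeds $2-3\lambda$. We show that if A, all B$_\eta$ and C fail, then D achieves the required bound.

Throughout, the $U_v$ are independent and uniform on $(0,1]$.

### 3.1 Rounding A: the upper half

Set $p_v=Q_v(U_v/2)$. This is the rounding of [BN], and the next proof rederives their shortage bound.

**Lemma 6.** If A fails, then $W\le6\lambda$, and $Q(1/2+\eta)\le3\lambda/\eta$ for $0<\eta\le1/2$.

*Proof.* Fix $v$. By (1), the edges with $a_{vu}\ge1/2$ are always active. Let $d$ be the requirement left after counting them, and suppose $d\geq 1$.

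Condition on $U_v/2=s$ and use the request vector at level $Q_v(s)$. The remaining neighbors have total request at least $d$. By (3), each has $\pi_u\ge2a_{vu}\ge2(1-s)y_u$. Lemma 5 gives

$$\mathbb ED_v\le2\int_0^{1/2}\psi_d(2(1-s))\,ds\le\frac12 .$$

Put $J=\int_{1/2}^1Q\ge W/2$. The expected cost is at most $2-2J+W/2\le2-J$. So failure implies $J<3\lambda$, and both claims follow since $Q$ is nonincreasing. ∎

*Remark.* Rounding A costs at most $2-W/2$, and repairing $p=w$ costs at most $(k+1)W$. The better of the two has ratio at most $2-2/(2k+3)$ for every $k\geq1$. This slightly sharpens the bound of [BN] using only their ideas.

### 3.2 Roundings B: the upper half is almost flat

For each $\eta\in[\lambda,1/4]$ that is a power of $1/2$, rounding B$_\eta$ sets

$$p_v=Q_v(s_v),\qquad s_v=\min\{\tfrac12-\eta,\ \theta U_v\},\qquad\theta=\tfrac{1+\eta}2 .$$

**Lemma 7.** If A and all B$_\eta$ fail, then

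$$Q(\delta)\le2+O(\lambda^{1/4}\ln K),\qquad Q(\tfrac12-\eta)\ge2-O\big((\lambda/\eta)^{1/4}\ln K\big)\quad(2\lambda\le\eta\le\tfrac14).$$

*Proof.* In B$_\eta$, condition on $s_v=s$ and use the request vector at level $Q_v(s)$. By (3), $\pi_u\ge\min\{1,(1-s)y_u/\theta\}$. Also $(1-s)/\theta\ge1+(1/2-s)/2$, because $\eta\le1/2-s$. So Lemma 4 bounds the conditional expected shortage by $2/(1/2-s)$. Averaging,

$$\mathbb ED_v\le\frac1\theta\Big(2\ln\frac1{2\eta}+3\Big)=O(\ln K).$$

By Lemma 6, the expected repair cost is $O(\lambda\ln K)$.

Put $g(\eta)=2-Q(\frac12-\eta)$ and $G(\eta)=\int_0^{1/2-\eta}(Q-2)$. Then $g$ is nonincreasing and $G(\eta')-G(\eta)=\int_\eta^{\eta'}g$. The expected power of B$_\eta$ before repair is

$$\frac{I(\frac12-\eta)+\frac32\eta\,Q(\frac12-\eta)}{\theta}=2+\frac{G(\eta)-\frac32\eta\, g(\eta)}\theta .$$

Hence there is $\xi$ with $\lambda\le\xi=O(\lambda\ln K)$ such that every tested $\eta$ satisfies

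$$\eta\,g(\eta)\le\tfrac23\,(G(\eta)+\xi). \tag{4}$$

We claim that $G(\eta)+\xi\le B(\eta):=5\xi(\eta/\lambda)^{3/4}$ for all tested $\eta$. The smallest tested value is below $2\lambda$, and $G(\eta)\le2\eta$ since $I\le1$. So the claim holds there. If it holds for $\eta$, then (4) gives, for all $\eta'\in[\eta,2\eta]$,

$$G(\eta')+\xi\le G(\eta)+\xi+(\eta'-\eta)g(\eta)\le\tfrac53B(\eta)\le B(2\eta), \tag{5}$$

as $5/3<2^{3/4}$. This proves the claim.

Now (4) gives $g(\eta)=O((\lambda/\eta)^{1/4}\ln K)$ for tested $\eta$. Monotonicity extends this to the stated range. Finally, (5) with $\eta=1/4$ gives

$$\delta\,(Q(\delta)-2)\le G(\tfrac12-\delta)=O(\lambda^{1/4}\ln K).\qquad∎$$

### 3.3 Lowering a random set of vertices

Roundings C and D use a common procedure. Its parameters are $0<\epsilon\le\delta/10$ and $\beta\in[\frac12+\delta,1]$. Put

$$\theta=\tfrac12-2\epsilon,\qquad t=\tfrac12+\epsilon,\qquad h_v=Q_v(\theta),\qquad H_v=Q_v(\delta).$$

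The procedure is also given *low levels* $l_v\in[Q_v(t),h_v]$. Let $(y_{vu})_u$ be the request vector of $v$ at level $l_v$, and define

$$C_v=\{u\in N(v): c_{vu}>l_u,\ (1+\epsilon)y_{vu}>\beta\},\qquad \Sigma_v=\sum_u\min\{1-y_{vu},\epsilon y_{vu}\}.$$

Informally, $C_v$ consists of the neighbors that $v$ relies on heavily when it is low, and that cannot serve $v$ when they are low. Each $u\in C_v$ has $y_{vu}>1/2$, so $|C_v|\le2k$.

Call $v$ *safe for* a set $Z\subseteq V$ if $|C_v\cap Z|\le\Sigma_v/2$. Define the penalty

$$\Pi(Z)=\sum_{v\in Z\text{ not safe for }Z}\ \ \sum_{u\in C_v\cap Z}c_{vu}.$$

**Lemma 8.** Let $Z$ be a random set with $\Pr[v\in Z]\le\rho$ for every $v$. From a sample of $Z$ we can compute in polynomial time a feasible assignment of expected power at most

$$\frac{I(\theta)}\theta+\frac34W-(1-\beta)\,\mathbb E\sum_{v\in Z}(h_v-l_v)+\mathbb E\,\Pi(Z)+\rho\cdot O\!\Big(\big(Q(\delta)-Q(\theta)\big)\ln\frac1\epsilon+\frac W\epsilon\Big).$$

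*Proof.* Let $A_v=\{u\in N(v):a_{vu}\ge t\}$ and $d_v=r_v-|A_v|$. For $s\in(0,\theta]$ put $\gamma(s)=(1-s)/t\in(1,2)$. With $y$ the request vector of $v$ at level $Q_v(s)$, let

$$\phi_v(s)=\sum_{u\in Z\setminus A_v}y_u\Big/\sum_{u\notin A_v}y_u ,$$

where both sums are over neighbors of $v$. The denominator is at least $d_v$. If $d_v\le0$, put $\phi_v=0$.

Draw the $U_v$ independently of $Z$ and let $s_v=\theta U_v$. At each $v$ apply the first rule that fits.

1. **Drop.** If $v\in Z$ and $U_v>\beta$, set $p_v=l_v$.
2. **Lift.** If $\phi_v(s_v)>(\gamma(s_v)-1)/8$, set $p_v=\max\{Q_v(s_v),H_v\}$.
3. **Keep.** Set $p_v=Q_v(s_v)$.

Then, for each unsafe $v\in Z$ and each $u\in C_v\cap Z$, raise $p_u$ to at least $c_{vu}$. This costs at most $\Pi(Z)$. Finally, repair.

*Power before repair.* The sum $\sum_vQ_v(s_v)$ has mean $I(\theta)/\theta$. Relative to it, a drop saves at least $h_v-l_v$ and a lift costs at most $H_v-h_v$. For fixed $s$ we have $\mathbb E\phi_v(s)\le\rho$. By Markov's inequality,

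$$\Pr[v\text{ is lifted}]\le\frac1\theta\int_0^\theta\frac{8\rho\,ds}{\gamma(s)-1}=O\big(\rho\ln(1/\epsilon)\big). \tag{6}$$

This accounts for all terms not involving $W$. By Lemma 3, it remains to prove $\mathbb ED_v\le\frac34+O(\rho/\epsilon)$.

*Shortages.* Condition on $Z$. Each $p_u$ is then a function of $U_u$ alone, so the powers are independent. We always have $p_u\ge l_u\ge Q_u(t)$, and

$$\pi_u\ge\min\{1,\ x_u(c_{vu})/\theta\}\ \ (u\notin Z),\qquad \pi_u\ge\min\{\beta,\ x_u(c_{vu})/\theta\}\ \ (u\in Z). \tag{7}$$

Condition also on $U_v$, and consider the three rules in turn.

*Suppose $v$ is kept,* with $s_v=s$. The edges to $A_v$ are active, so assume $d_v\ge1$. By (3) and (7), each neighbor $u\notin A_v\cup Z$ has $\pi_u\ge a_{vu}/t\ge\gamma(s)y_u$. The expected number of active edges to such neighbors is therefore at least

$$\gamma(s)(1-\phi_v(s))\,d_v\ \ge\ \big(1+\tfrac34(\gamma(s)-1)\big)d_v .$$

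By Lemma 5, the total contribution of this case to $\mathbb ED_v$ is at most

$$\frac1\theta\int_0^\theta\psi_{d_v}\big(1+\tfrac34(\gamma(s)-1)\big)\,ds\le\frac1\theta\cdot\frac{4t}3\cdot\frac12\le\frac34 .$$

*Suppose $v$ is lifted.* Use the request vector $y$ at level $H_v$. If $x_u(c_{vu})\ge t$, then $\pi_u=1$. Otherwise (3) and (7) give

$$\pi_u\ge\frac{\beta\,x_u(c_{vu})}t\ge\frac{(\frac12+\delta)(1-\delta)}{\frac12+\epsilon}\,y_u\ge\Big(1+\frac\delta2\Big)y_u .$$

By Lemma 4 the conditional expected shortage is at most $2/\delta$. By (6), this case contributes $O(\rho/\epsilon)$.

*Suppose $v$ is dropped.* By (3) with $s=t$, we have $x_u(c_{vu})/\theta\ge(1+\epsilon)y_{vu}$. A neighbor $u\in Z\setminus C_v$ has either $c_{vu}\le l_u$, in which case $\pi_u=1$, or $(1+\epsilon)y_{vu}\le\beta$. Hence (7) gives

$$\pi_u\ge\min\{1,(1+\epsilon)y_{vu}\}\qquad\text{for all neighbors }u\notin C_v\cap Z.$$

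If $v$ is unsafe, the neighbors in $C_v\cap Z$ were raised and have $\pi_u=1$. If $v$ is safe, there are at most $\Sigma_v/2$ of them. Either way, Lemma 4 bounds the conditional expected shortage by $1/\epsilon$. This case contributes at most $\rho/\epsilon$. ∎

### 3.4 Rounding C: Gaussian selection

Put $\kappa=(\frac12-2\delta)\lambda$. We apply Lemma 8 with

$$\epsilon=K^{-1+\delta/2},\qquad\beta=0.95,\qquad l_v=Q_v(\tfrac12+\kappa).$$

Let $\chi_v=1$ if $P_v\le l_v$ and $\chi_v=-1$ otherwise. Since $X\succeq0$, there are jointly Gaussian standard normal variables $N_v$ with $\mathbb EN_uN_v=\widetilde{\mathbb E}\chi_u\chi_v$. Sample them and set

$$\tau=\sqrt{2(1-\delta)\ln K},\qquad Y=\{v:N_v\ge\tau\},\qquad Z=\{v\in Y: v\text{ is safe for }Y\}.$$

As $Z\subseteq Y$, we have $\Pi(Z)=0$. Take $\rho=\Pr[N_v\ge\tau]=K^{-1+\delta-o(1)}$.

**Lemma 9.** If A, all B$_\eta$ and C fail, then $|Q(s)-2|\le K^{-\delta/9}$ for all $s\in[\delta,\frac12+\kappa]$.

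*Proof.* We first show that $\Pr[v\in Z]\ge\rho/2$.

Let $u\in C_v$ and put $\zeta_u=1-y_{vu}<0.1$. If $P_u\le l_u$ then $vu$ is inactive, so (2) gives $\widetilde\Pr[\chi_u=\chi_v=1]\le\zeta_u$. By (1), each of $\chi_u,\chi_v$ equals 1 with probability at least $\frac12-\kappa$. By inclusion–exclusion,

$$\operatorname{Var}(N_u+N_v)=4\,\widetilde\Pr[\chi_u=\chi_v]\le8(\kappa+\zeta_u). \tag{8}$$

The Gaussian tail bound gives

$$\Pr[u,v\in Y]\le\Pr[N_u+N_v\ge2\tau]\le K^{-(1-\delta)/(2\kappa+2\zeta_u)}.$$

Call $u\in C_v$ *tight* if $\zeta_u\le\delta\lambda$, and *loose* otherwise.

- For tight $u$, since $K^{1/\lambda}=k$, the bound is at most $k^{-(1-\delta)/(1-2\delta)}\le k^{-1-\delta}$. So $Y$ contains both $v$ and some tight neighbor with probability at most $2k^{-\delta}$.
- For loose $u$, the bound is at most $K^{-0.9/0.21}\le K^{-4}$. Each loose neighbor contributes at least $\min\{\delta\lambda,0.9\epsilon\}\ge2/K$ to $\Sigma_v$. If there are $m$ loose neighbors, then $\Sigma_v/2\ge m/K$. By Markov's inequality, $Y$ contains $v$ and more than $\Sigma_v/2$ loose neighbors with probability at most $K^{-3}$.

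Hence $\Pr[v\in Z]\ge\rho-2k^{-\delta}-K^{-3}\ge\rho/2$.

By Lemma 7, both $Q(\delta)$ and $Q(\theta)$ are within $K^{-\delta/8+o(1)}$ of 2. By Lemma 6, $W/\epsilon\le K^{-\delta/2+o(1)}$. Also $I(\theta)/\theta\le2+O(\epsilon)$. Since C fails, Lemma 8 yields

$$2-3\lambda<2+O(\epsilon)-\frac\rho{40}\Big(Q(\theta)-Q(\tfrac12+\kappa)\Big)+\rho K^{-\delta/8+o(1)}.$$

Now $\lambda\le\epsilon$ and $\epsilon/\rho=K^{-\delta/2+o(1)}$. Therefore $Q(\theta)-Q(\frac12+\kappa)\le K^{-\delta/8+o(1)}$. The lemma follows because $Q$ is monotone. ∎

### 3.5 Rounding D: selection by scale

Put $M=K^{1-\delta}$. We apply Lemma 8 with

$$\epsilon=K^{-1+\delta/20},\qquad\beta=\tfrac12+\delta,\qquad l_v=\min\big\{h_v,\ \max\{Q_v(t),\delta H_v\}\big\},$$

where $\theta$, $t$ and $h_v$ now refer to this $\epsilon$. Call $v$ *eligible* if

$$l_v<h_v\qquad\text{and}\qquad Q_v(3/5)\le\delta H_v/M .$$

An eligible vertex has $l_v\ge\delta H_v>0$. Choose $\sigma$ uniformly in $[0,\ln(kM^2))$, and let $Z$ consist of the eligible $v$ with

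$$(\ln H_v+\sigma)\bmod\ln(kM^2)\ \in\ [0,\ln M).$$

Each eligible vertex lies in $Z$ with probability $\rho=\ln M/\ln(kM^2)=(1-\delta-o(1))\lambda$.

**Lemma 10.** $\mathbb E\,\Pi(Z)\le2\rho\,Q(\delta)/M$.

*Proof.* Let $v\in Z$ and $u\in C_v\cap Z$. By the choice of $Z$, either $H_u>H_v/M$ or $H_u<H_v/(kM)$.

In the first case,

$$c_{vu}>l_u\ge\delta H_u>\delta H_v/M\ge Q_v(3/5),$$

so $x_v(c_{vu})<3/5$. On the other hand, $c_{vu}\le l_v<h_v$ and $x_v(h_v)\ge\theta$. By (1) and (2),

$$y_{vu}\le\frac{\widetilde\Pr[c_{vu}\le P_v\le l_v]}{\widetilde\Pr[P_v\le l_v]}\le\frac{3/5-\theta}{1-t}<\frac12 .$$

This contradicts $u\in C_v$.

So the second case holds. By (3), $x_u(c_{vu})\ge(1-t)/2\ge\delta$, and therefore $c_{vu}\le H_u<H_v/(kM)$. Since $|C_v|\le2k$, we get $\Pi(Z)\le\sum_{v\in Z}2H_v/M$. Take expectations. ∎

**Proof of Theorem 1.** Assume that A, all B$_\eta$ and C fail. We estimate the terms of Lemma 8 for rounding D.

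*Main term.* By Lemma 9 and $Q\ge W$,

$$\int_\theta^1Q\ \ge\ (2\epsilon+\kappa)(2-K^{-\delta/9})+(\tfrac12-\kappa)W .$$

Since $\kappa\le\epsilon$ and $\epsilon K^{-\delta/9}=o(\lambda)$, this gives $I(\theta)\le2\theta-2\kappa-\theta W+o(\lambda)$. Thus

$$\frac{I(\theta)}\theta+\frac34W\le2-4\kappa+o(\lambda)=2-(2-8\delta)\lambda+o(\lambda).$$

*Saving.* An ineligible vertex has either $h_v-l_v=0$ or $h_v-l_v\le H_v<MQ_v(3/5)/\delta$. Hence

$$\sum_{v\text{ eligible}}(h_v-l_v)\ \ge\ Q(\theta)-Q(t)-\delta Q(\delta)-\frac M\delta\,Q(3/5).$$

By Lemma 6, $Q(t)\le3\lambda/\epsilon=o(1)$ and $MQ(3/5)\le30M\lambda=o(1)$. By Lemma 9, the right side is then at least $2-2\delta-o(1)$. The saving is at least

$$(\tfrac12-\delta)\,\rho\,(2-2\delta-o(1))\ \ge\ (1-4\delta-o(1))\lambda .$$

*Error terms.* Lemmas 9 and 10 give $\mathbb E\,\Pi(Z)=o(\lambda)$. Also $(Q(\delta)-Q(\theta))\ln(1/\epsilon)\le2K^{-\delta/9}\ln K=o(1)$ and $W/\epsilon=o(1)$. So the last term of Lemma 8 is $o(\lambda)$.

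Rounding D therefore has expected cost at most $2-(3-12\delta)\lambda+o(\lambda)\le2-(3-13\delta)\lambda$. Since $\mathrm{OPT}\ge1$, the theorem follows. ∎

## 4. The matching lower bound

Apart from $k$, $K$, $\lambda$ and $\delta$, notation in this section is independent of Section 3.

### 4.1 Tools and parameters

A *unique game* is a loopless multigraph without isolated vertices, with a permutation $\pi_e$ of $[R]$ on each oriented edge $e=(b,a)$. Reversing an edge inverts its permutation. A labeling $\sigma$ satisfies $e$ if $\sigma(a)=\pi_e(\sigma(b))$. The *value* of the game is the largest fraction of edges that a labeling satisfies. Random game vertices are always drawn in proportion to their degree.

> **(UG)** For every $\zeta>0$ there is $R$ such that it is NP-hard to distinguish unique games of value at least $1-\zeta$ from those of value at most $\zeta$.

Set

$$M=\lceil K\rceil,\qquad \ell=\lfloor(1-\delta)\log_Mk\rfloor=\frac{1-\delta+o(1)}\lambda,\qquad d=\lfloor k/\ell\rfloor,\qquad\omega=k^{-3}.$$

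Choose a rational $q=\frac12-(\frac12+\delta+o(1))\lambda$, and let $\mu$ be the Bernoulli law with mean $q$. Let $\nu$ be the law on $\{0,1\}^2$ with both marginals $\mu$ and $\nu(1,1)=\omega$. It has full support. Its correlation coefficient has absolute value at most $\varrho=q/(1-q)$, and

$$1-\varrho=(2+4\delta+o(1))\lambda .$$

Let $G_1,G_2$ be standard Gaussians with correlation $-\varrho$. Define $\Gamma(\alpha)=\Pr[G_1\ge z_\alpha,\ G_2\ge z_\alpha]$, where $\Pr[G_1\ge z_\alpha]=\alpha$. For $F$ on $(\{0,1\}^R,\mu^R)$, the influence of coordinate $m$ is $\mathrm{Inf}_m(F)=\mathbb E\operatorname{Var}_{x_m}F$. We use the following special case of Mossel's theorem [M, Theorem 1.14].

**Fact 11.** There is $\tau\in(0,1]$, depending on $k$ and $\nu$ but not on $R$, with the following property. If $F,F':\{0,1\}^R\to[0,1]$ have means at least $\alpha$ and all influences at most $\tau$, then

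$$\mathbb E_{(x,y)\sim\nu^R}F(x)F'(y)\ge\Gamma(\alpha)-1/k .$$

We need two estimates of $\Gamma$. The variables $(G_1+G_2)/2$ and $(G_1-G_2)/2$ are independent. The first has variance $(1-\varrho)/2$ and the second has variance at most 1. Put $z=1+\sqrt{2\ln(1/\alpha)}\ge1+z_\alpha$. If the first variable is at least $z$ and the second lies in $[-1,1]$, then $G_1,G_2\ge z_\alpha$. Hence

$$\Gamma(\alpha)\ge\exp\big(-(1+o(1))\,z^2/(1-\varrho)\big).$$

In particular, $\Gamma(\delta^2)\ge k^{-o(1)}$ and $\Gamma(1/K)\ge k^{-1/(1+2\delta)-o(1)}$. For large $k$ this gives

$$\Gamma(\delta^2)-\tfrac1k\ge k^{-\delta/2},\qquad\Gamma(1/K)-\tfrac1k\ge k^{-1+3\delta/2}. \tag{9}$$

We start from a game given by (UG) with $\zeta=\omega\tau^2/(16\ell k)$.

### 4.2 Construction

A *type* is a pair $(a,x)$, where $a$ is a game vertex and $x\in\{0,1\}^R$. For an oriented edge $e$, define $e(x)$ by $e(x)_{\pi_e(m)}=x_m$. *Applying noise* to a string means resampling each coordinate from $\mu$, independently with probability $\omega$. Let $\mathcal D$ be the following law on pairs of types.

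1. Draw a game vertex $b$, two independent uniform edges $e=(b,a)$ and $e'=(b,a')$ at $b$, and $(x,y)\sim\nu^R$.
2. Apply noise independently to $e(x)$ and $e'(y)$, obtaining $\tilde x$ and $\tilde y$.
3. Output $((a,\tilde x),(a',\tilde y))$.

**Clones.** Choose a positive integer $N_0$ such that every $N_0\nu^R(x,y)$ is an integer. For each $i\in[\ell]$ and each game vertex $a$, create a *block* of $kN_0M^i\deg(a)$ disjoint pairs of vertices, called *clones*. Exactly a $\nu^R(x,y)$ fraction of these pairs have first member of type $(a,x)$ and second member of type $(a,y)$.

The blocks with index $i$ form the class $V_i$. Thus $|V_i|=NM^i$ for some $N\ge k$ independent of $i$. The type of a uniform clone of $V_i$ is distributed as each marginal of $\mathcal D$.

**Guards.** Split each block of $V_i$ into groups of $k$ pairs. For each group add a *guard* with requirement $k$, joined to the $2k$ clones of the group at cost $M^{-i}$.

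**Helpers.** Split each block of $V_i$ into batches of $kM$ pairs. For each batch add $k$ *helpers* with requirement 0, joined to all clones of the batch at cost $M^{-i}$.

**Arcs.** For all $i<j$, every clone $v\in V_i$ takes $d$ independent samples from $V_j$. A sample draws a second type from $\mathcal D$, conditioned on the first type being that of $v$. It then picks a uniform clone $u\in V_j$ of the drawn type.

A clone is *crowded* if it is picked more than $k$ times in total. If $v$ picked an uncrowded $u\in V_j$, add the edge $vu$ at cost $M^{-j}$ and call $u$ an *out-neighbor* of $v$. The requirement of a clone is its number of distinct out-neighbors, which is at most $\ell d\le k$.

The graph is simple, has maximum requirement $k$ and maximum degree at most $2kM$, and has polynomial size for fixed $k$. Class $V_j$ receives at most $2dNM^{j-1}$ samples, so at most a $2/M$ fraction of it is crowded.

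### 4.3 Completeness

**Lemma 12.** If the game has value at least $1-\zeta$, then with probability $1-o(1)$,

$$\mathrm{OPT}\le\tfrac12N\ell\,\big(1+(1+3\delta)\lambda\big).$$

*Proof.* Let $\sigma$ be an optimal labeling. Call a clone of type $(a,x)$ *marked* if $x_{\sigma(a)}=1$. Exactly a $q$ fraction of each class is marked. A marked clone is *spoiled* if its partner in its pair is marked or it has a marked out-neighbor.

Give each clone of $V_i$ the weight $M^{-i}$, so the total weight is $N\ell$. The clones spoiled by their partners have weight $\omega N\ell$.

Under $\mathcal D$, both types are marked only if one of the following happens: $e$ or $e'$ is unsatisfied, one of the two relevant coordinates is resampled, or $x_{\sigma(b)}=y_{\sigma(b)}=1$. This has probability at most $2\zeta+3\omega\le5k^{-3}$. So the expected weight spoiled by out-neighbors is at most $5N\ell/k^2$. With probability at least $1-5/k$, that weight is at most $N\ell/k$.

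Give the marked unspoiled clones of $V_i$ power $M^{-i-1}$. Give all other clones of $V_i$, and the guards and helpers of that class, power $M^{-i}$. This assignment is feasible:

- A clone with the smaller power has all edges to its out-neighbors active.
- Every other clone has $k$ active edges to helpers.
- Every guard has an active edge to each of its $k$ pairs.

Its total power is at most

$$N\ell\Big(1-q+\omega+\frac1k+\frac1M+\frac1{2k}+\frac1{2M}\Big)=N\ell\Big(\frac12+\big(\tfrac12+\delta+o(1)\big)\lambda\Big).\qquad∎$$

### 4.4 Soundness

For $A\subseteq V_i$, let $f_A(a,x)$ be the fraction of the clones of $V_i$ of type $(a,x)$ that lie in $A$. For $A\subseteq V_i$ and $A'\subseteq V_j$, put

$$\mathcal E(A,A')=\mathbb E_{(T,T')\sim\mathcal D}\,f_A(T)f_{A'}(T').$$

For $i<j$, the probability that no sample goes from $A$ to $A'$ is at most $\exp(-dNM^i\,\mathcal E(A,A'))$. There are at most $4^{NM^j}$ pairs $(A,A')$. By a union bound, with probability at least $1-\ell^2(4/e^2)^N=1-o(1)$, the following holds for all $i<j$ and all such $A,A'$:

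$$\text{if no sample goes from }A\text{ to }A',\text{ then }\ \mathcal E(A,A')\le2M^{j-i}/d. \tag{10}$$

**Lemma 13.** If the game has value at most $\zeta$ and (10) holds, then

$$\mathrm{OPT}\ge N\ell\,\big(1-(\tfrac12+3\delta)\lambda\big).$$

*Proof.* Fix a feasible assignment. Call a clone of $V_i$ *low* if its power is below $M^{-i}$, and let $A_i$ be the set of low uncrowded clones of $V_i$.

A low clone can use only the edges to its out-neighbors, so it needs all of them. None of its out-neighbors can then be low. Hence (10) applies to $A_i,A_j$ for all $i<j$. Also, the guards ensure that at most half of each block is low.

Let $g_{i,a}(x)$ be the expectation of $f_{A_i}(a,\tilde x)$, where $\tilde x$ is $x$ with noise applied. Define

$$F_{i,b}(x)=\mathbb E_{e=(b,a)}\,g_{i,a}(e(x)),\qquad\alpha_{i,b}=\mathbb E_{x\sim\mu^R}F_{i,b}(x).$$

Then $\alpha_{i,b}\le1/2$ and $\mathbb E_b\,\alpha_{i,b}=|A_i|/|V_i|$. Moreover, for $i<j$,

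$$\mathbb E_b\,\mathbb E_{(x,y)\sim\nu^R}F_{i,b}(x)F_{j,b}(y)=\mathcal E(A_i,A_j)\le2M^{j-i}/d. \tag{11}$$

*Few game vertices have an influential coordinate.* Call $b$ *bad* if $\mathrm{Inf}_{m}(F_{i,b})>\tau$ for some $i$ and some coordinate $m=m_b$. Otherwise call it *good*. For each $a$, let $\mathcal L_a$ be the set of coordinates with influence at least $\tau/2$ on some $g_{i,a}$.

Noise multiplies Fourier coefficients of degree $n$ by $(1-\omega)^n$. So the total influence of $g_{i,a}$ is at most $\max_n n(1-\omega)^{2n}\le1/\omega$, and $|\mathcal L_a|\le2\ell/(\omega\tau)$. Influences are convex and at most 1. Hence for bad $b$, at least a $\tau/2$ fraction of the edges $e=(b,a)$ have $\pi_e(m_b)\in\mathcal L_a$.

Label each game vertex $a$ independently: with probability $1/2$ by $m_a$, and otherwise by a uniform element of $\mathcal L_a$. Use an arbitrary label if the chosen option is undefined. The expected fraction of satisfied edges is at least

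$$\Pr[b\text{ bad}]\cdot\frac\tau2\cdot\frac14\cdot\frac{\omega\tau}{2\ell}.$$

By the choice of $\zeta$, it follows that $\Pr[b\text{ bad}]\le1/k$.

*Most game vertices have few dense classes.* For $i<j$, consider two events for a random $b$:

- (a) $b$ is good and $\alpha_{i,b},\alpha_{j,b}\ge\delta^2$.
- (b) $b$ is good, $M^{j-i}\le k^\delta$, and $\alpha_{i,b},\alpha_{j,b}\ge1/K$.

We always have $M^{j-i}\le k^{1-\delta}$. By Fact 11, (9) and (11), each event has probability at most $2k^{1-\delta/2}/d=k^{-\delta/2+o(1)}$. Since $\ell=k^{o(1)}$, with probability $1-o(1/\ell)$ the vertex $b$ is good and neither event occurs for any $i<j$.

For such $b$, at most one index $i$ has $\alpha_{i,b}\ge\delta^2$. The indices with $\alpha_{i,b}\ge1/K$ are pairwise more than $\delta\log_Mk\ge\delta\ell$ apart, so there are at most $2/\delta$ of them. Therefore

$$\sum_i\alpha_{i,b}\le\frac12+\frac2\delta\cdot\delta^2+\frac\ell K=\frac12+2\delta+o(1).$$

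The remaining $b$ contribute $o(1)$ to $\mathbb E_b\sum_i\alpha_{i,b}$. The fractions of crowded clones in the $\ell$ classes sum to at most $2\ell/M=o(1)$. So the fractions of low clones sum to at most $\frac12+2\delta+o(1)$, and the total power is at least

$$N\big(\ell-\tfrac12-2\delta-o(1)\big)=N\ell\Big(1-\frac{\frac12+2\delta+o(1)}{1-\delta}\,\lambda\Big)\ge N\ell\,\big(1-(\tfrac12+3\delta)\lambda\big).\qquad∎$$

**Proof of Theorem 2.** The ratio between the bounds of Lemmas 13 and 12 is

$$2\cdot\frac{1-(\frac12+3\delta)\lambda}{1+(1+3\delta)\lambda}\ \ge\ 2-(3+12\delta)\lambda .$$

Suppose an algorithm has expected ratio $2-(3+13\delta)\lambda$, and run it on an instance satisfying the bound of Lemma 12. By Markov's inequality, with probability bounded below by a positive constant, it returns a solution cheaper than the bound of Lemma 13. Constantly many repetitions therefore distinguish the two cases of (UG) with bounded error. This gives $\mathrm{NP}\subseteq\mathrm{BPP}$. ∎
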